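# A short proof of the Hirschowitz–Lafont congruence theorem, without algebraicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirschowitz and Lafont proved that enhanced (applicative) bisimilarity is a congruence for every operational signature whose syntax is algebraic and whose rules preserve functional flexible bisimulations. We prove this in four lemmas. The idea is to run Howe's method in the *preorder* of spans, where there are no coherence conditions to check and the Howe closure need not be replaced by its image. The proof also shows that the algebraicity hypothesis is unnecessary.

## 1. Previous results and what is new

Howe's method [7, 10] is the standard way to prove that applicative bisimilarity is a congruence. Borthelle, Hirschowitz and Lafont [2, 4] gave it a categorical form. Hirschowitz and Lafont [6] extended this to languages with programs as labels and with auxiliary operations other than substitution. Their main theorem [6, §6.3] reads:

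> For any operational signature $(\mathbf d,\Sigma_1)$, if $\mathbf d$ is algebraic and $\Sigma_1$ preserves functional flexible bisimulations, then enhanced bisimilarity on the initial vertical $\check\Sigma_1$-algebra is a congruence.

The syntax functor $\Sigma$ is always finitary in this framework. "Algebraic" means that it also preserves wide pullbacks and reflexive coequalisers. Preservation of sifted colimits, which include reflexive coequalisers, was first imposed in [4] to fill a gap in [2].

To my knowledge, the only previous proof is that of [6, Appendix A]. It has more than fifty auxiliary statements and imports further lemmas from [4, §9]. Other abstract versions of Howe's method are due to Urbat, Tsampas, Goncharov, Milius and Schröder [12], for similarity, and to Urbat [11], for bisimilarity and behavioural distances. They concern coalgebraically specified languages, and I know no derivation of the above theorem from them.

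**What is new.** We give a much shorter proof of a stronger statement: neither wide pullbacks nor reflexive coequalisers need be preserved. Section 5 compares the two proofs.

**What is borrowed.** The overall plan, including the use of a transitive closure, is Howe's. The inequational style follows Lassen [9]. Matching transitions at related labels comes from Bernstein [1], through [6]. Span-valued Howe closures appear in [4, 6]. The preorder we use is that of weak subobjects [3].

**What is assumed.** No lemma from the congruence proofs of [2, 4, 6] is used. We use the setting recalled in Section 2 and three textbook facts:

- The structure map of an initial algebra is invertible (Lambek's lemma).
- A finitary endofunctor $F$ of a cocomplete category has the initial algebra $\operatorname{colim}_k F^k\emptyset$.
- A slice of a presheaf category is a presheaf category, and a cocontinuous functor between presheaf categories has a right adjoint (see [8]).

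## 2. Setting and statement

This section recalls the definitions of [6].

### Syntax

Let $\mathcal V$ be the category of presheaves on a small category $\mathbb{VT}$. A *syntactic signature* consists of:

- a finitary functor $\Sigma:\mathcal V\to\mathcal V$;
- finitary functors $\Gamma_1,\dots,\Gamma_n:\mathcal V^2\to\mathcal V$, cocontinuous in their first argument;
- natural transformations
$$d_i:\Gamma_i(\Sigma X,Y)\to M_{i-1}\big(\Gamma_i(X,M_{i-1}Y)+X+Y\big).$$

Here $M_i=ST_i$, where $S$ is the free monad on $\Sigma$ and $T_i$ is the free monad on $X\mapsto\sum_{j\le i}\Gamma_j(X,SX)$. Informally, $\Sigma$ gives the constructors, and $d_i$ defines the $i$-th auxiliary operation by structural recursion.

Suppose that $X$ carries maps $a:\Sigma X\to X$ and $b_j:\Gamma_j(X,X)\to X$ for $j\le i$. Then $a$ induces $\bar a:SX\to X$, and the maps $b_j\circ\Gamma_j(X,\bar a)$ induce $\bar b:T_iX\to X$. Put
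$$\mathrm{ev}_i=\bar a\circ S\bar b:M_iX\to X.$$
Any map preserving $a,b_1,\dots,b_i$ preserves $\mathrm{ev}_i$.

The signature makes $M_n$ a monad, whose algebras are called *σ-algebras*. Equivalently, they are the tuples $(X,a,b_1,\dots,b_n)$ satisfying the recursion equations
$$b_i\circ\Gamma_i(a,X)=\mathrm{ev}_{i-1}\circ M_{i-1}\big[\,b_i\circ\Gamma_i(X,\mathrm{ev}_{i-1}),\ \mathrm{id},\ \mathrm{id}\,\big]\circ d_i, \tag{1}$$
the structure map being $\mathrm{ev}_n$. This is the purely syntactic construction [5, Theorems 4.2 and 4.13] on which the definitions of [6] rest.

Since $\Gamma_j(\emptyset,-)=\emptyset$, we have $T_n\emptyset=\emptyset$. So the initial σ-algebra $Z=M_n\emptyset=S\emptyset$ is also the initial $\Sigma$-algebra.

### Transition systems

Fix a small category $\mathbb{ET}$ and functors $\mathbf s,\mathbf t:\mathbb{ET}\to\mathbb{VT}$ and $\mathbf l:\mathbb{ET}\to\mathcal V$. In [6] each $\mathbf l\alpha$ is a finite coproduct of representables, but we do not need this.

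A *system* $G=(V,E)$ consists of a σ-algebra $V$ of states, a presheaf $E$ on $\mathbb{ET}$ of transitions, and a natural map
$$E(\alpha)\to V(\mathbf s\alpha)\times\mathcal V(\mathbf l\alpha,V)\times V(\mathbf t\alpha).$$
We write $e:x\xrightarrow{\ell}x'$ when $e$ has source $x$, label $\ell$ and target $x'$, leaving the type $\alpha$ implicit. A morphism of systems is a σ-algebra morphism together with a compatible natural map on transitions.

A morphism $f:G\to G'$ is a *functional flexible bisimulation* if, for all states $x$ and labels $\ell$ of $G$, every transition of $G'$ with source $fx$ and label $f\ell$ is the image of one with source $x$ and label $\ell$.

### Rules and models

A *dynamic signature* assigns functorially to each system $G=(V,E)$ a presheaf $\Phi G$ on $\mathbb{ET}$ of *rule instances*, with a natural map
$$\Phi G(\alpha)\to(V+\Sigma V)(\mathbf s\alpha)\times\mathcal V(\mathbf l\alpha,V)\times V(\mathbf t\alpha).$$
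We write $w:u\overset{\ell}{\Rightarrow}x'$. The map $\Phi f$ acts on the three components by $f+\Sigma f$, $f$ and $f$. Thus $\Phi G$ is the edge object of $\Sigma_1G$ in [6].

The signature *preserves functional flexible bisimulations* if, whenever $f:G\to G'$ is one, $\Phi f$ has the same lifting property. That is, for all $u$ and $\ell$, every rule instance in $\Phi G'$ with source $(f+\Sigma f)u$ and label $f\ell$ is the image of one with source $u$ and label $\ell$.

Put $\gamma=[\mathrm{id},a]:V+\Sigma V\to V$. A *model*, or vertical $\check\Sigma_1$-algebra, is a system with a natural map $\rho:\Phi G\to E$ sending each $u\overset{\ell}{\Rightarrow}x'$ to a transition $\gamma u\xrightarrow{\ell}x'$. Morphisms of models are morphisms of systems commuting with $\rho$.

Let $\mathbf Z$ be the initial model. Its algebra of states is $Z$. Indeed, the forgetful functor from models to σ-algebras has a right adjoint, which puts exactly one transition on each triple $(x,\ell,x')$, so it preserves initial objects. From now on we write $\mathbf Z=(Z,E)$, with structure map $\rho$.

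### Spans and bisimilarity

A *span* is an object $R$ of the presheaf category $\mathbf{Sp}=\mathcal V/(Z\times Z)$, with legs $\pi_1,\pi_2:R\to Z$. For an element or label $r$ of $R$, write $r_1=\pi_1r$ and $r_2=\pi_2r$. The span *relates* $x$ to $y$ if $(x,y)=(r_1,r_2)$ for some element $r$. Write
$$R\le Q\quad\text{if there exists a morphism of spans }R\to Q.$$

Let $I$ be the diagonal span, $R^\circ$ the converse of $R$, and $R;Q$ the composite by pullback. Put $R^0=I$ and $R^{k+1}=R;R^k$. We regard $\Sigma R$, $\Gamma_i(R,Q)$ and $M_iR$ as spans, with respective legs
$$a\circ\Sigma\pi_j,\qquad b_i\circ\Gamma_i(\pi_j,\pi_j),\qquad \mathrm{ev}_i\circ M_i\pi_j\qquad(j=1,2).$$
All these operations are functorial, hence monotone for $\le$. We read $\Sigma R;Q$ as $(\Sigma R);Q$.

A span $R$ is:

- a *congruence* if $\Sigma R\le R$;
- *enhanced* if $\Gamma_i(R,I)\le R$ for all $i$;
- a *simulation* if, whenever $R$ relates $x$ to $y$ and $x\xrightarrow{\ell}x'$, there is a transition $y\xrightarrow{\ell}y'$ of the same type such that $R$ relates $x'$ to $y'$;
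- a *bisimulation* if $R$ and $R^\circ$ are simulations.

The last two properties depend only on the pairs that $R$ relates.

*Enhanced bisimilarity* $\sim$ is the terminal enhanced bisimulation, so $R\le{\sim}$ for every enhanced bisimulation $R$. It is the union of the images of all enhanced bisimulations, which is enhanced because $\Gamma_i(-,Z)$ preserves coproducts and epimorphisms.

> **Theorem.** Take any syntactic signature, algebraic or not, and any dynamic signature that preserves functional flexible bisimulations. Then enhanced bisimilarity on the initial model is a congruence: $\Sigma({\sim})\le{\sim}$. Moreover, $\Gamma_i({\sim},{\sim})\le{\sim}$ for all $i$.

## 3. Four rules for spans

**(A)** *The operations $\Sigma$ and $\Gamma_i$ commute with converse. Also $\Sigma I\le I$, $\Gamma_i(I,I)\le I$, and*
$$\Sigma(R;R')\le\Sigma R;\Sigma R',\qquad \Gamma_i(R;R',\,Q)\le\Gamma_i(R,Q);\Gamma_i(R',I).$$

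The claim about converse holds by definition. Let $p,p'$ be the projections of the pullback $R;R'$. The four inequalities are witnessed by $a$, $b_i$, $\langle\Sigma p,\Sigma p'\rangle$ and $\langle\Gamma_i(p,\mathrm{id}),\Gamma_i(p',\pi_2)\rangle$.

**(B)** $\Gamma_i(\Sigma R,Q)\le M_{i-1}\big(\Gamma_i(R,M_{i-1}Q)+R+Q\big)$.

The witness is $d_i$. It commutes with both legs by its naturality and equation (1) in $Z$.

**(C)** *If $\Sigma R\le R$ and $\Gamma_j(R,R)\le R$ for all $j\le i$, then $M_iR\le R$.*

Any choice of witnesses equips $R$ with maps $a,b_1,\dots,b_i$ preserved by both legs. The legs therefore preserve $\mathrm{ev}_i$, so $\mathrm{ev}_i:M_iR\to R$ is a morphism of spans. The witnesses need not satisfy (1).

**(D)** *The span $I$ is an enhanced simulation, and enhanced simulations are closed under composition and coproducts.*

For the simulation property this is immediate. Enhancedness follows from (A) with $Q=I$ and from cocontinuity of $\Gamma_i(-,I)$.

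By (A) and (D), the spans $I$, ${\sim}^\circ$ and ${\sim};{\sim}$ are enhanced bisimulations. Hence
$$I\le{\sim},\qquad{\sim}^\circ\le{\sim},\qquad{\sim};{\sim}\le{\sim}.$$

## 4. The proof

The endofunctor $FR=\Sigma R;{\sim}$ of $\mathbf{Sp}$ is finitary, because $\Sigma$ is finitary and colimits of presheaves are stable under pullback. Let $H$ be its initial algebra. Then
$$H\cong\Sigma H;{\sim},\qquad\text{and}\qquad \Sigma R;{\sim}\le R\ \Longrightarrow\ H\le R. \tag{2}$$

**Lemma 1.** *We have $\Sigma H\le H$, $\ H;{\sim}\le H$, $\ I\le H$ and ${\sim}\le H$.*

*Proof.* The first two follow from $H\cong\Sigma H;{\sim}$, using $I\le{\sim}$ and ${\sim};{\sim}\le{\sim}$ respectively. The first makes $H$ a $\Sigma$-algebra whose legs are homomorphisms. By initiality of $Z$, there is a homomorphism $Z\to H$, and it is a section of both legs. So $I\le H$. Finally, ${\sim}\cong I;{\sim}\le H;{\sim}\le H$. ∎

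**Lemma 2.** *We have $\Gamma_i(H,H)\le H$ for all $i$. In particular, $H$ is enhanced.*

*Proof.* We use strong induction on $i$. By Lemma 1, the induction hypothesis and (C), we have $M_{i-1}H\le H$.

The endofunctor $\Gamma_i(-,H)$ of $\mathbf{Sp}$ is cocontinuous, so it has a right adjoint $N$. Let $R$ be the product of $H$ and $NH$ in $\mathbf{Sp}$. For every span $X$,
$$X\le R\iff X\le H\ \text{ and }\ \Gamma_i(X,H)\le H. \tag{3}$$
In particular, $R\le H$ and $\Gamma_i(R,H)\le H$. Hence $\Sigma R;{\sim}\le\Sigma H;{\sim}\cong H$, and
$$
\begin{aligned}
\Gamma_i(\Sigma R;{\sim},\,H)
&\le\Gamma_i(\Sigma R,H);{\sim}&&\text{by (A), since $\sim$ is enhanced}\\
&\le M_{i-1}\big(\Gamma_i(R,M_{i-1}H)+R+H\big);{\sim}&&\text{by (B)}\\
&\le M_{i-1}H;{\sim}&&\text{since each summand is}\le H\\
&\le H;{\sim}\ \le\ H.
\end{aligned}
$$
By (3), $\Sigma R;{\sim}\le R$. By (2), $H\le R$. By (3) again, $\Gamma_i(H,H)\le H$. Enhancedness follows from $I\le H$. ∎

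**Lemma 3.** *The span $H$ is a simulation.*

*Proof.* The functor $\Phi$ applies only to systems whose states form a σ-algebra, so we pass to the free σ-algebra $W=M_nH$. Its legs are σ-algebra morphisms. The unit gives $H\le W$, while Lemmas 1 and 2 and rule (C) give $W\le H$. Thus $W$ relates the same pairs as $H$, and
$$I\le W,\qquad W\le\Sigma W;{\sim},\qquad W;{\sim}\le W. \tag{4}$$

Call a transition $x\xrightarrow{\ell}x'$ of $\mathbf Z$ *matched* if the following holds:

> For every state $r$ and label $\kappa$ of $W$ with $r_1=x$ and $\kappa_1=\ell$, there are a state $r'$ of $W$ with $r'_1=x'$ and a transition $r_2\xrightarrow{\kappa_2}r'_2$ of $\mathbf Z$.

It suffices to show that every transition is matched. Indeed, since $I\le W$, we can always choose $\kappa$ with $\kappa_1=\kappa_2=\ell$, and this gives the simulation property.

Let $E'$ be the union of all subpresheaves of $E$ that consist of matched transitions. Let $G=(Z,E')$, with inclusion $\iota:G\to\mathbf Z$. Define a system $P$ with states $W$, whose transitions $r\xrightarrow{\kappa}r'$ are the pairs
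$$\big(\,r_1\xrightarrow{\kappa_1}r'_1\ \text{ in }E',\qquad r_2\xrightarrow{\kappa_2}r'_2\ \text{ in }E\,\big).$$
Morphisms of $\mathbb{ET}$ act componentwise. There are two projections, $p:P\to G$ and $q:P\to\mathbf Z$. Since the transitions in $E'$ are matched, $p$ is a functional flexible bisimulation.

*Claim: for every rule instance $w:u\overset{\ell}{\Rightarrow}x'$ in $\Phi G$, the transition $\rho(\Phi\iota(w)):\gamma u\xrightarrow{\ell}x'$ is matched.*

Let $r$ and $\kappa$ be given, with $r_1=\gamma u$ and $\kappa_1=\ell$. We first find an element $v$ of $W+\Sigma W$ such that
$$(\pi_1+\Sigma\pi_1)v=u\qquad\text{and}\qquad y:=\gamma\big((\pi_2+\Sigma\pi_2)v\big)\ \sim\ r_2.$$

- If $u$ lies in the summand $Z$, take $v=r$.
- If $u$ lies in the summand $\Sigma Z$, then $W\le\Sigma W;{\sim}$ gives $v$ in $\Sigma W$ with $a(\Sigma\pi_1(v))=r_1=a(u)$ and $a(\Sigma\pi_2(v))\sim r_2$. The map $a:\Sigma Z\to Z$ is invertible, so $\Sigma\pi_1(v)=u$.

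By the hypothesis on $\Phi$, the instance $w$ lifts along $\Phi p$ to some $\tilde w:v\overset{\kappa}{\Rightarrow}z$ in $\Phi P$. In particular, $z_1=x'$. Then $\rho(\Phi q(\tilde w))$ is a transition $y\xrightarrow{\kappa_2}z_2$ of $\mathbf Z$. Since $y\sim r_2$, there is a transition $r_2\xrightarrow{\kappa_2}y'$ with $z_2\sim y'$. Since $W;{\sim}\le W$, there is a state $r'$ of $W$ with $r'_1=x'$ and $r'_2=y'$. This proves the claim.

The image of $\rho\circ\Phi\iota$ is therefore a subpresheaf of matched transitions, so it lies in $E'$. Hence $G$ is a model and $\iota$ is a morphism of models. By initiality of $\mathbf Z$, the inclusion $\iota$ has a section, so $E'=E$. ∎

**Lemma 4.** *If $H$ relates $x$ to $y$, then some power $H^k$ relates $y$ to $x$.*

*Proof.* We have $H=\operatorname{colim}_kF^k\emptyset$, and colimits are pointwise. So some $F^k\emptyset$ relates $x$ to $y$, and it suffices to prove
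$$(F^k\emptyset)^\circ\le H^k. \tag{5}$$
This is trivial for $k=0$. By (A) and Lemma 1, we have $\Sigma(H^k)\le(\Sigma H)^k\le H^k$ and ${\sim}^\circ\le{\sim}\le H$. So, inductively,
$$(F^{k+1}\emptyset)^\circ\ \cong\ {\sim}^\circ;\Sigma\big((F^k\emptyset)^\circ\big)\ \le\ H;\Sigma(H^k)\ \le\ H^{k+1}.\qquad∎$$

**Proof of the Theorem.** By Lemmas 2 and 3 and rule (D), the span $K=\coprod_{k\ge0}H^k$ is an enhanced simulation. By Lemma 4, every chain of $H$-related pairs can be reversed, so $K^\circ$ relates the same pairs as $K$. Hence $K$ is an enhanced bisimulation, and
$${\sim}\le H\le K\le{\sim}.$$
Therefore $\Sigma({\sim})\le\Sigma H\le H\le{\sim}$. Likewise, $\Gamma_i({\sim},{\sim})\le\Gamma_i(H,H)\le H\le{\sim}$. ∎

## 5. Comparison with the original proof

Three changes account for the simplification.

**Auxiliary operations.** In [6, §A.4], the structural laws are lifted to spans, and a new distributive law makes the Howe closure a σ-algebra. Lemma 2 proves only an inequality, with arbitrary witnesses. The equations then come for free, because $H$ is equivalent in the preorder to the free σ-algebra on $H$.

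**Simulation.** In [6, §§A.1–A.3, A.5], flexible simulations are shown to be closed under composition, images and filtered colimits. A further kind of transition system is introduced, and a chain of simulations is built in a weighted limit of categories. Lemma 3 is one rule induction, expressed through initiality of $\mathbf Z$. It applies the hypothesis on the rules to the single morphism $p$. After it, only ordinary simulations are composed.

**Symmetry.** In [6, §A.4], the Howe closure is replaced by its image, whose transitive closure is then made into a $\Sigma$-algebra. Both steps invoke algebraicity. We replace them by the estimate (5), which rests on $\Sigma(R;R')\le\Sigma R;\Sigma R'$. For spans, this inequality holds for every functor $\Sigma$.

Algebraicity is a real restriction on finitary functors. The finite powerset functor on sets, which models a constructor taking a finite set of arguments, does not preserve pullbacks. The fixed-point functor on $\mathbb Z/2$-sets sends the regular epimorphism $\mathbb Z/2\to1$ to $\emptyset\to1$, so it does not preserve reflexive coequalisers. The Theorem allows both as summands of $\Sigma$.

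Finally, Lemmas 1–3 use only that $\sim$ is a reflexive, transitive, enhanced simulation. Applied to the greatest enhanced simulation, they show that it too is closed under $\Sigma$ and all the $\Gamma_i$.
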